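\documentclass[10pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Ac{\mathscr{A}}
\newcommand\Gc{\mathscr{G}}
\newcommand\Hc{\mathscr{H}}
\newcommand\Lc{\mathscr{L}}
\newcommand\Mc{\mathscr{M}}
\newcommand\Sc{\mathscr{S}}
\newcommand\Cv{\mathbf{C}}
\newcommand\mv{\mathbf{m}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\p{\partial}
\newcommand\eps{\varepsilon}
\newcommand\xb{\bar{x}}
\newcommand\Tb{\overline{T}}

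\begin{document}

\title{A short proof of the analytical expansions for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the closed-form expansion of Lorig, Pagliarani and Pascucci for uniformly parabolic equations in $d$ dimensions. Under the original hypotheses, we give short proofs of the representation formula, of the short-time error bounds for the solution and the fundamental solution, and of convergence on long time intervals. The formula follows from one commutator. All the short-time bounds follow from one identity, in which the expansion acts on the exact solution.
\end{abstract}

\section{Introduction}

Approximating a heat kernel by a corrected Gaussian is an old idea, which runs from Levi's parametrix \citep{friedman} to the pricing formulas of mathematical finance \citep{CFP}. This paper concerns one such approximation for the Cauchy problem
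\begin{equation}\label{eq:pde}
\begin{cases}
(\p_t+\Ac)u(t,x)=0,\qquad & t\in[0,T[,\ x\in\R^d,\\
u(T,x)=\varphi(x), & x\in\R^d,
\end{cases}
\end{equation}
where
\[
\Ac(t)=\sum_{i,j=1}^d a_{ij}(t,x)\p_{x_ix_j}+\sum_{i=1}^d a_i(t,x)\p_{x_i}+a(t,x)
=\sum_{|\alpha|\le2}a_\alpha(t,x)D^\alpha .
\]

The method expands $\Ac$ as a sum of operators $\Ac_n$ with polynomial coefficients, and $u$ as a corresponding sum of terms $u_n$. It originates in \citet{PP} and \citet{PPR}, for $d=1$. In arbitrary dimension, \citet{LPP} showed that (i) each $u_n$ is an explicit differential operator applied to $u_0$; (ii) the Taylor approximation $\bar u_N$ of order $N$ has error $O((T-t)^{(N+k+1)/2})$ when $\varphi$ has $k\le2$ bounded derivatives, and a Gaussian error bound holds for the fundamental solution; (iii) iterating the approximation gives convergence on any finite interval. A shorter derivation of (i), for Schwartz data, uses the Dyson series and Fourier analysis \citep{LPPb}. Degenerate Kolmogorov operators are treated in \citet{PPP}. For smooth coefficients, \citet{CCMN} and \citet{CMN} construct a related expansion with error bounds in Sobolev spaces.

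The main difficulty lies in (ii). Let $P(t,T)$ and $P_n(t,T)$ be the maps sending $\varphi$ to $u(t)$ and $u_n(t)$, and put $\bar\Ac_n=\Ac_0+\dots+\Ac_n$. The proof in \citet{LPP} starts from
\begin{equation}\label{eq:old}
u-\bar u_N=\sum_{n=0}^N\int_t^T P(t,s)\,(\Ac-\bar\Ac_{N-n})\,P_n(s,T)\varphi\dd s .
\end{equation}
This calls for estimates on the derivatives of every $u_n$, at every distance from the expansion point and for every class of data. It also involves an integration by parts that differentiates the unknown fundamental solution in its forward variable. The estimates for $n\ge2$, and the modification needed for the fundamental solution, are only indicated there.

We reprove (i)--(iii) in full, as follows.
\begin{enumerate}
\item The operators from which the explicit formula is built commute with $\p_t+\Ac_0$. The formula can therefore be checked by differentiating it once, with no Dyson series and no kernel identities.
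\item We exchange the two propagators in \eqref{eq:old}:
\begin{equation}\label{eq:new}
u-\bar u_N=\sum_{n=0}^N\int_t^T P_n(t,s)\,(\Ac-\bar\Ac_{N-n})\,P(s,T)\varphi\dd s .
\end{equation}
Now $P_n$ is needed only at the expansion point, where scaling gives the size of its kernel. The integration by parts falls on this explicit kernel, and $\varphi$ enters only through the exact solution. The estimates on the derivatives of $u_n$ disappear, and the bounds for the kernel and for the solution come from the same computation.
\item Convergence on long intervals follows from a telescoping sum. We prove the regularity estimate that it needs, and obtain a slightly better rate for $k<2$.
\end{enumerate}

The only outside input is the classical existence theory recalled in Proposition \ref{pr:classical}, which involves no expansion. Several of our tools have earlier sources. The intertwining relation \eqref{eq:intertwine} is in \citet{LPP,LPPb}. Forward equations for the terms of the expansion appear in \citet{PPR}, and parabolic scaling is the basis of \citet{CCMN}. The commuting operator is a Galilean boost, used as in the vector field method of \citet{klainerman}. Letting an approximate evolution act on the exact solution is the device of \citet{TT} for the Euler scheme, and for $N=0$ identity \eqref{eq:new} is the first step of a parametrix construction \citep{CFP,BK}. Our contribution is the short proof that results from combining these tools.

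Section \ref{sec:basis} fixes the setting, Section \ref{sec:main} states the three theorems, and Section \ref{sec:fin} interprets them for option prices. The proofs occupy Sections \ref{sec:p1}, \ref{sec:p2} and \ref{sec:p3}.

\section{Assumptions and polynomial expansions}\label{sec:basis}

For $k\ge1$, let $C_b^{k-1,1}$ be the space of functions on $\R^d$ whose derivatives of order at most $k-1$ are bounded and Lipschitz. Its norm $\|\cdot\|_k$ is the sum of the sup norms of these derivatives and the Lipschitz constants of those of order $k-1$. We write $C_b^{-1,1}$ for the bounded measurable functions, with the sup norm $\|\cdot\|_0$. The numbers $\Tb>0$ and $N\in\N_0$ are fixed, and all times lie in $[0,\Tb]$.

\begin{assumption}\label{as:main}
The coefficients $a_{ij}=a_{ji}$, $a_i$, $a$ are continuous on $[0,\Tb]\times\R^d$, and there is $M>0$ such that:
\begin{enumerate}
\item[i)] $M^{-1}|\xi|^2\le\sum_{i,j}a_{ij}(t,x)\xi_i\xi_j\le M|\xi|^2$ for all $t,x,\xi$;
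\item[ii)] for each $t$, every coefficient belongs to $C_b^{N,1}$, with norm at most $M$.
\end{enumerate}
\end{assumption}

For $\eps>0$ let
\[
\Gamma^{M+\eps}(t,x;s,y)=\big(4\pi(M+\eps)(s-t)\big)^{-d/2}\exp\Big(-\frac{|x-y|^2}{4(M+\eps)(s-t)}\Big).
\]
The letter $C$ denotes constants that depend only on $d,M,N,\Tb$ and $\eps$. When a statement does not mention $\eps$, we take $\eps=1$.

\begin{proposition}[Classical theory]\label{pr:classical}
Under Assumption \ref{as:main}, $\p_t+\Ac$ has a continuous fundamental solution $\Gamma\ge0$. Put $P(t,s)f(x)=\int\Gamma(t,x;s,y)f(y)\dd y$.
\begin{enumerate}
\item[a)] For $\varphi\in C_b$, the function $u(t)=P(t,T)\varphi$ is the unique bounded classical solution of \eqref{eq:pde}. Moreover $P(t,T)=P(t,s)P(s,T)$ and $P(t,s)1\le e^{M(s-t)}$ for $t<s<T$.
\item[b)] For every $\eps>0$ and $|\nu|\le2$,
\begin{equation}\label{eq:gauss}
|D_x^\nu\Gamma(t,x;s,y)|\le C(s-t)^{-|\nu|/2}\,\Gamma^{M+\eps}(t,x;s,y).
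\end{equation}
\item[c)] If $v(t,x)=c(t)+\psi(x)$ with $c\in C^1$ and $\psi\in C_b^\infty$, then Duhamel's formula holds:
\begin{equation}\label{eq:duhamel}
P(t,T)v(T)=v(t)+\int_t^TP(t,s)(\p_s+\Ac(s))v(s)\dd s .
\end{equation}
\end{enumerate}
\end{proposition}

These facts come from Levi's construction and the maximum principle \citep[Chapters 1, 2 and 9]{friedman}. For the version without regularity in time, including the constant $M+\eps$, see \citet{LuPP}; in the notation of their existence theorem, take $N=d$, $B=0$ and $\mu=2M$. As usual, the solution of \eqref{eq:pde} for bounded measurable $\varphi$ is $u(t)=P(t,T)\varphi$.

\begin{definition}
A \emph{polynomial expansion} is a sequence of operators
\[
\Ac_n(t)=\sum_{|\alpha|\le2}a_{\alpha,n}(t,x)D^\alpha,\qquad n\ge0,
\]
where each $a_{\alpha,n}$ is a polynomial in $x$ whose finitely many coefficients are continuous in $t$, and
\[
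\Ac_0(t)=\frac12\sum_{i,j=1}^d\Sigma_{ij}(t)\p_{x_ix_j}+\langle b(t),\nabla\rangle+\gamma(t)
\]
with $\Sigma(t)$ symmetric and positive definite.
\end{definition}

This covers the Taylor, enhanced Taylor, time-dependent Taylor and Hermite expansions of \citet{LPP}. The error bounds concern the first of these.

\begin{example}[Taylor expansion at $\xb\in\R^d$]\label{ex:taylor}
Take
\[
a_{\alpha,n}(t,x)=\sum_{|\beta|=n}\frac{D^\beta a_\alpha(t,\xb)}{\beta!}(x-\xb)^\beta,\qquad 0\le n\le N,
\]
and $a_{\alpha,n}=0$ for $n>N$. These derivatives are continuous in $(t,\xb)$, by Assumption \ref{as:main} and the Arzel\`a--Ascoli theorem.
\end{example}

\section{Main results: explicit formula, short-time and long-time bounds}\label{sec:main}

Given a polynomial expansion, the terms $u_n$ are defined by the nested problems
\begin{equation}\label{eq:nested}
(\p_t+\Ac_0)u_n=-\sum_{i=1}^n\Ac_iu_{n-i},\qquad
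u_0(T)=\varphi,\qquad u_n(T)=0\quad(n\ge1).
\end{equation}
To include rough data and $\varphi=\delta_y$, we solve these among continuous maps from $[0,T]$ to the space $\Sc'$ of tempered distributions. This class contains the classical solutions of polynomial growth and the solutions given by Duhamel's formula. Solutions in it are unique, because the Fourier transform in $x$ turns $(\p_t+\Ac_0)v=0$ into a linear ordinary differential equation.

Set $\mv(t,s)=\int_t^sb(r)\dd r$ and $\Cv(t,s)=\int_t^s\Sigma(r)\dd r$. Let $\Gamma_0(t,x;s,\cdot)$ be $e^{\int_t^s\gamma}$ times the Gaussian density with mean $x+\mv(t,s)$ and covariance $\Cv(t,s)$. If $P_0(t,s)$ is the operator with this kernel, then $u_0(t)=P_0(t,T)\varphi$. Define
\[
\Mc(t,s)=x+\mv(t,s)+\Cv(t,s)\nabla,\qquad
\Gc_n(t,s)=\sum_{|\alpha|\le2}a_{\alpha,n}\big(s,\Mc(t,s)\big)D^\alpha .
\]
Since $[\Mc_i,\Mc_j]=\Cv_{ij}-\Cv_{ji}=0$, polynomials in $\Mc$ are well defined. Finally, put $\Lc_0=1$ and, for $n\ge1$,
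\begin{equation}\label{eq:L}
\Lc_n(t,T)=\sum_{h=1}^n\ \sum_{\substack{i_1+\dots+i_h=n\\ i_1,\dots,i_h\ge1}}\ \int_{t<s_1<\dots<s_h<T}
\Gc_{i_1}(t,s_1)\cdots\Gc_{i_h}(t,s_h)\dd s_1\cdots\mathrm{d}s_h .
\end{equation}
These operators are finite linear combinations of monomials $x^\beta D^\nu$. Derivatives and integrals in time act on their scalar coefficients.

\begin{theorem}\label{th:formula}
For every polynomial expansion, every $\varphi\in\Sc'$ and every $n\ge1$,
\[
u_n(t,x)=\Lc_n(t,T)u_0(t,x),\qquad t<T,\ x\in\R^d .
\]
\end{theorem}

Thus $u_n(t)=P_n(t,T)\varphi$, where $P_n=\Lc_nP_0$ has kernel $\Gamma_n=\Lc_n\Gamma_0$, with $\Lc_n$ acting on $x$. For the Taylor expansion at $\xb$ we write $\Gamma_n^{(\xb)}$. The approximations of order $N$ are obtained by setting $\xb=x$ after the derivatives have been taken:
\[
\bar\Gamma_N(t,x;T,y)=\sum_{n=0}^N\Gamma_n^{(\xb)}(t,x;T,y)\Big|_{\xb=x},\qquad
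\bar u_N(t,x)=\int\bar\Gamma_N(t,x;T,y)\varphi(y)\dd y .
\]

\begin{theorem}\label{th:short}
Let Assumption \ref{as:main} hold, and let $0\le t<T\le\Tb$ and $x,y\in\R^d$. For every $\eps>0$,
\begin{equation}\label{eq:kernel}
|\Gamma(t,x;T,y)-\bar\Gamma_N(t,x;T,y)|\le C(T-t)^{\frac{N+1}2}\,\Gamma^{M+\eps}(t,x;T,y).
\end{equation}
For $k\in\{0,1,2\}$ and $\varphi\in C_b^{k-1,1}$,
\begin{equation}\label{eq:solution}
|u(t,x)-\bar u_N(t,x)|\le C(T-t)^{\frac{N+k+1}2}\|\varphi\|_k .
\end{equation}
\end{theorem}

For long intervals, let $m\in\N$, $\delta=(T-t)/m$ and $t_j=t+j\delta$. Let $Q_j$ be the operator with kernel $\bar\Gamma_N(t_{j-1},\cdot\,;t_j,\cdot)$, and set $\bar u_{N,m}(t,\cdot)=Q_1\cdots Q_m\varphi$.

\begin{theorem}\label{th:long}
Let $N\ge1$. Under the hypotheses of Theorem \ref{th:short},
\[
|u(t,x)-\bar u_{N,m}(t,x)|\le C\|\varphi\|_k\,\delta^{\frac{N+k+1}2}\sum_{j=1}^mj^{\frac k2-1}
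\le C\|\varphi\|_k\Big(\frac{T-t}m\Big)^{\frac{N+k-1}2}.
\]
\end{theorem}

The last bound is the one in \citet{LPP}. The middle expression is $O(\delta^{(N+1)/2})$ for $k=1,2$ and $O(\delta^{(N+1)/2}(1+\log m))$ for $k=0$.

\section{Application to option pricing}\label{sec:fin}

Suppose that $\Ac$ is the discounted risk-neutral generator of a diffusion whose first component is a log-price, and that Assumption \ref{as:main} holds. By the Feynman--Kac formula, $u$ is the price of the European claim with payoff $\varphi$. A digital payoff has $k=0$, and the put payoff $(K-e^{x_1})^+$ has $k=1$. Theorem \ref{th:short} gives pricing errors of order $(T-t)^{(N+1)/2}$ and $(T-t)^{(N+2)/2}$, respectively. At a fixed maturity, Theorem \ref{th:long} gives the order $m^{-(N+1)/2}$, with a logarithmic loss for the digital.

\section{Proof of Theorem \ref{th:formula}: a commuting operator}\label{sec:p1}

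Let $\Hc=\p_t+\Ac_0(t)$ and fix $s$. We have $[\Ac_0(t),x]=b(t)+\Sigma(t)\nabla=-\p_t\Mc(t,s)$, and $\Ac_0$ commutes with $\nabla$. Hence
\[
[\Hc,\Mc(t,s)]=0 .
\]
It follows that $\Hc$ commutes with every $\Gc_i(t,s)$, which is a polynomial in $\Mc(t,s)$ and $\nabla$ with coefficients independent of $t$.

Now apply $\Hc$ to $\Lc_n(t,T)u_0$. Since $\Hc u_0=0$, the integrand in \eqref{eq:L} contributes nothing, and only the boundary term at $s_1=t$ remains. As $\Gc_i(t,t)=\Ac_i(t)$, this gives
\[
\Hc\,\Lc_n(t,T)u_0=-\sum_{i=1}^n\Ac_i(t)\,\Lc_{n-i}(t,T)u_0 .
\]
When $t\to T$, the coefficients of $\Lc_n(t,T)$ tend to zero for $n\ge1$, and $u_0(t)\to\varphi$ in $\Sc'$. So $\Lc_n(t,T)u_0\to0$ in $\Sc'$. The functions $\Lc_nu_0$ therefore solve \eqref{eq:nested}, and uniqueness concludes the proof. \qed

\section{Proof of Theorem \ref{th:short}: short-time bounds}\label{sec:p2}

Fix $t<T$ and $\xb$, and use the Taylor expansion at $\xb$. We prove the bounds at $x=\xb$. For $t<s\le T$ write
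\[
\rho=\sqrt{s-t},\qquad p_n(s,\xi)=\Gamma_n^{(\xb)}(t,\xb;s,\xi),\qquad g(s,\xi)=\Gamma^{M+\eps}(t,\xb;s,\xi).
\]
Each $p_n(s,\cdot)$ is a polynomial times a Gaussian, with coefficients that are $C^1$ in $s$.

\begin{lemma}\label{le:p}
For $0\le n\le N$, $0\le j\le N+1$ and $f\in C_b^2$,
\begin{gather}
\int\p_sp_n\,f\dd\xi=\sum_{i=0}^n\int p_{n-i}\,\Ac_i(s)f\dd\xi,\label{eq:forward}\\
|\xi-\xb|^j\big(|p_n|+\rho|\nabla_\xi p_n|\big)\le C\rho^{n+j}g .\label{eq:size}
\end{gather}
\end{lemma}

\begin{proof}
By Section \ref{sec:p1}, the function $v(t)=\Gc_i(t,s)P_0(t,s)f$ solves $\Hc v=0$ with $v(s)=\Ac_i(s)f$. Uniqueness gives
\begin{equation}\label{eq:intertwine}
\Gc_i(t,s)P_0(t,s)=P_0(t,s)\Ac_i(s).
\end{equation}
Differentiating \eqref{eq:L} in its upper limit gives $\p_s\Lc_n(t,s)=\sum_{i=1}^n\Lc_{n-i}(t,s)\Gc_i(t,s)$. Also $\p_sP_0(t,s)=P_0(t,s)\Ac_0(s)$. With \eqref{eq:intertwine}, we get $\p_sP_n=\sum_{i=0}^nP_{n-i}\Ac_i(s)$, which at $\xb$ is \eqref{eq:forward}.

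For \eqref{eq:size}, change variables to $z=(x-\xb)/\rho$. For $t\le r\le s$ and $|\alpha|\le2$,
\[
\Mc(t,r)-\xb=\rho\,\big(z+\rho^{-1}\mv(t,r)+\rho^{-2}\Cv(t,r)\nabla_z\big),\qquad
D_x^\alpha=\rho^{-2}\rho^{2-|\alpha|}D_z^\alpha ,
\]
where $\rho^{-1}\mv$, $\rho^{-2}\Cv$ and $\rho^{2-|\alpha|}$ are bounded by $C$. Since $a_{\alpha,i}$ is homogeneous of degree $i$ in $x-\xb$, the operator $\Gc_i(t,r)$ is $\rho^{i-2}$ times a polynomial in $z,\nabla_z$ of degree at most $i+2$, with bounded coefficients. The $h$-dimensional simplex in the definition of $\Lc_n(t,s)$ has volume $\rho^{2h}/h!$. So $\Lc_n(t,s)$ is $\rho^n$ times such a polynomial, of degree at most $3n$. Moving the powers of $z$ to the left and setting $z=0$, we obtain
\[
p_n(s,\xi)=\rho^n\sum_{|\nu|\le3n}c_\nu\,\rho^{|\nu|}D_x^\nu\Gamma_0(t,\xb;s,\xi),\qquad|c_\nu|\le C,
\]
with $c_\nu$ independent of $\xi$.

The eigenvalues of $\rho^{-2}\Cv(t,s)$ lie in $[2/M,2M]$, and $|\mv(t,s)|\le C\rho$. With $w=|\xi-\xb|/\rho$, we therefore have
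\[
w^j\rho^{|\nu|}|D_x^\nu\Gamma_0(t,\xb;s,\xi)|\le C\rho^{-d}(1+w)^{j+|\nu|}e^{Cw-w^2/(4M)}\le Cg,\qquad|\nu|\le3N+1 .
\]
Since $\nabla_\xi\Gamma_0=-\nabla_x\Gamma_0$, this proves \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:short}]
\emph{Step 1: the error functional.} Let $r_{\alpha,j}=a_\alpha-\sum_{i\le j}a_{\alpha,i}$ for $0\le j\le N$. By Taylor's theorem, $|r_{\alpha,j}|\le C|\xi-\xb|^{j+1}$ and, almost everywhere, $|\nabla r_{\alpha,j}|\le C|\xi-\xb|^j$. So \eqref{eq:size} shows that the locally Lipschitz functions $K_\alpha=\sum_{n=0}^Np_n\,r_{\alpha,N-n}$ satisfy
\[
|K_\alpha|+\rho|\nabla_\xi K_\alpha|\le C\rho^{N+1}g .
\]
For $f\in C_b^2$ define
\[
E_sf=\sum_{n=0}^N\int p_n\,(\Ac-\bar\Ac_{N-n})(s)f\dd\xi=\sum_{|\alpha|\le2}\int K_\alpha(s,\xi)D^\alpha f(\xi)\dd\xi .
\]
We bound this in two ways: directly, and after one integration by parts in the terms with $|\alpha|=2$. The result is
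\begin{equation}\label{eq:E}
|E_sf|\le C\rho^{N+1}\|f\|_2,\qquad
|E_sf|\le C\rho^N\int g\,\big(|f|+|\nabla f|\big)\dd\xi .
\end{equation}

\emph{Step 2: the identity.} Let $\varphi\in C_b$, and set $F(s)=\sum_{n=0}^N\int p_n(s,\xi)u(s,\xi)\dd\xi$. By \eqref{eq:gauss}, the functions $u$, $\nabla u$, $D^2u$ and $\p_su=-\Ac u$ are bounded for $s$ away from $T$. We may thus differentiate under the integral, and \eqref{eq:forward} gives $F'(s)=-E_su(s)$ on $]t,T[$.

As $s\to T$, dominated convergence gives $F(s)\to\bar u_N(t,\xb)$. As $s\to t$, the kernel $p_0$ is an approximate identity at $\xb$, and $\int|p_n|\dd\xi\le C\rho^n$. Hence $F(s)\to u(t,\xb)$. This proves \eqref{eq:new}:
\begin{equation}\label{eq:identity}
u(t,\xb)-\bar u_N(t,\xb)=\int_t^TE_su(s)\dd s .
\end{equation}

\emph{Step 3: the kernel, and $k=0$.} By \eqref{eq:gauss},
\[
|u(s,\xi)|+|\nabla u(s,\xi)|\le C(T-s)^{-1/2}\int\Gamma^{M+\eps}(s,\xi;T,y)|\varphi(y)|\dd y .
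\]
Insert this in the second bound of \eqref{eq:E}, and use the semigroup property of $\Gamma^{M+\eps}$. Then \eqref{eq:identity} yields
\[
\Big|\int(\Gamma-\bar\Gamma_N)(t,\xb;T,y)\varphi(y)\dd y\Big|
\le C\int_t^T\frac{(s-t)^{N/2}}{\sqrt{T-s}}\dd s\int\Gamma^{M+\eps}(t,\xb;T,y)|\varphi(y)|\dd y .
\]
The time integral is at most $2(T-t)^{(N+1)/2}$. All three kernels are continuous in $y$, so letting $\varphi$ concentrate at a point proves \eqref{eq:kernel}. Integrating \eqref{eq:kernel} against a bounded measurable datum gives \eqref{eq:solution} for $k=0$.

\emph{Step 4: $k=1,2$.} Let $\psi\in C_b^\infty$ be the convolution of $\varphi$ with an even mollifier of width $\sqrt{T-t}$. Then
\begin{equation}\label{eq:mollify}
\|\varphi-\psi\|_0\le C(T-t)^{\frac k2}\|\varphi\|_k,\qquad
\|\psi\|_2\le C(T-t)^{\frac k2-1}\|\varphi\|_k .
\end{equation}
The error is linear in the datum, and the case $k=0$ gives the required bound for the part $\varphi-\psi$. For the part $\psi$, formulas \eqref{eq:duhamel} and \eqref{eq:gauss} give
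\begin{equation}\label{eq:increment}
\|P(s,T)\psi-\psi\|_1=\Big\|\int_s^TP(s,r)\Ac(r)\psi\dd r\Big\|_1\le C\sqrt{T-s}\,\|\psi\|_2 .
\end{equation}
Apply the first bound of \eqref{eq:E} to $\psi$, and the second to $P(s,T)\psi-\psi$. We find
\[
|E_sP(s,T)\psi|\le C\big(\rho^{N+1}+\rho^N\sqrt{T-s}\,\big)\|\psi\|_2\le C(T-t)^{\frac{N+1}2}\|\psi\|_2 .
\]
By \eqref{eq:identity}, the error for $\psi$ is at most $C(T-t)^{(N+3)/2}\|\psi\|_2$. With \eqref{eq:mollify}, this proves \eqref{eq:solution}.
\end{proof}

\section{Proof of Theorem \ref{th:long}: long-time bounds}\label{sec:p3}

We need one regularity estimate, which we derive from Proposition \ref{pr:classical}.

\begin{lemma}\label{le:reg}
For $k\in\{0,1,2\}$ we have $\|P(t,T)\varphi\|_2\le C(T-t)^{\frac k2-1}\|\varphi\|_k$.
\end{lemma}

\begin{proof}
The case $k=0$ follows from \eqref{eq:gauss}. By \eqref{eq:mollify} and \eqref{eq:increment}, it then suffices to show that $|D^2P(t,T)\psi(\xb)|\le C$ for every $\xb$, when $\psi\in C_b^\infty$ and $\|\psi\|_2\le1$. Put
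\[
v(s,\xi)=c(s)+\sum_{i=1}^d\p_i\psi(\xb)\sin(\xi_i-\xb_i),
\]
where $c$ solves $c'+a(s,\xb)c+\sum_ia_i(s,\xb)\p_i\psi(\xb)=0$ with $c(T)=\psi(\xb)$. This choice makes the Lipschitz function $f=(\p_s+\Ac)v$ vanish at $\xi=\xb$. Hence
\[
|f(s,\xi)|\le C|\xi-\xb|,\qquad|\psi(\xi)-v(T,\xi)|\le C|\xi-\xb|^2 .
\]
By \eqref{eq:duhamel},
\[
P(t,T)\psi=v(t)+P(t,T)\big(\psi-v(T)\big)+\int_t^Tw_s\dd s,\qquad w_s=P(t,s)f(s).
\]
The Hessians of the first two terms at $\xb$ are bounded by $C$, the second one by \eqref{eq:gauss}. For the third term, \eqref{eq:gauss} gives $|D^jw_s(x)|\le C\rho^{-j}(\rho+|x-\xb|)$ for $j=1,2$, with $\rho=\sqrt{s-t}$. Using $j=2$ when $|x-\xb|\le\rho$ and $j=1$ otherwise, we get
\[
|\nabla w_s(x)-\nabla w_s(\xb)|\le C\rho^{-1}|x-\xb| .
\]
Since $\rho^{-1}$ is integrable in $s$, the Hessian of the third term at $\xb$ is also bounded by $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:long}]
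By \eqref{eq:kernel} and Proposition \ref{pr:classical} a), the norm of $Q_j$ on bounded functions is at most $e^{M\delta}+C\delta^{(N+1)/2}$. This is at most $e^{C\delta}$, because $N\ge1$. So every product $Q_1\cdots Q_{j-1}$ has norm at most $e^{C\Tb}$. With $u(t_m)=\varphi$, we have
\[
u(t)-\bar u_{N,m}(t)=\sum_{j=1}^mQ_1\cdots Q_{j-1}\big(P(t_{j-1},t_j)-Q_j\big)u(t_j).
\]
By \eqref{eq:solution}, the term $j=m$ is at most $C\delta^{(N+k+1)/2}\|\varphi\|_k$. For $j<m$, apply \eqref{eq:solution} to the datum $u(t_j)\in C_b^{1,1}$, and then Lemma \ref{le:reg}. The $j$-th term is at most
\[
C\delta^{\frac{N+3}2}\|u(t_j)\|_2\le C\delta^{\frac{N+k+1}2}(m-j)^{\frac k2-1}\|\varphi\|_k .
\]
Summing over $j$ gives the first inequality of the theorem. The second holds because $\sum_{j=1}^mj^{k/2-1}\le m\le\Tb/\delta$.
\end{proof}

\end{document}
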